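\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ngr}[1]{\Gamma_{\rm N}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\begin{document}

\title[The N-prime graph and Frobenius groups of units]{Short proofs for the N-prime graph\\ and for Frobenius groups of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
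Pacifici, del R\'io and Vergani showed that a finite group $G$ has the same N-prime graph as the group $V(\Z G)$ of normalized units of $\Z G$, provided that this is so for the almost simple images of $G$. We give a short proof from first principles. It does not quote the Kimmerle--Konovalov reduction, on which both earlier proofs rest. All that it needs about group rings is a count of words under cyclic rotation and the Berman--Higman trace argument, and both are included. We also give a short proof of their theorem that a solvable group $G$ contains every Frobenius group $C_p\rtimes C_{q^k}$ which embeds in $V(\Z G)$, and we extend that theorem to $p$-solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $V(\Z G)$ be the group of units of augmentation $1$ in its integral group ring. How closely do the finite subgroups of $V(\Z G)$ resemble those of $G$? Zassenhaus conjectured that each torsion element of $V(\Z G)$ is rationally conjugate to an element of $G$. This was disproved by Eisele and Margolis \cite{EM}, but several weaker questions remain of interest (see the survey \cite{MdR}). One of them is Kimmerle's \emph{Prime Graph Question} (PQ): if $p$ and $q$ are distinct primes and $V(\Z G)$ has an element of order $pq$, must $G$ have one too? Kimmerle settled the solvable case \cite{Kim}. Kimmerle and Konovalov \cite{KK} then reduced the question to \emph{almost simple} groups, that is, to groups whose socle is nonabelian and simple.

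Pacifici, del R\'io and Vergani \cite{PRV} refined (PQ) by taking normalizers into account. The \emph{N-prime graph} $\ngr H$ of a group $H$ has as vertices the primes that are orders of elements of $H$. For $p\ne q$, it has an arc $q\to p$ when some subgroup of order $p$ is normalized by an element of order $q$.

\medskip
\begin{quote}
{\bf N-Prime Graph Question (NPQ):} Do $\ngr G$ and $\ngr{V(\Z G)}$ coincide?
\end{quote}
\medskip

Our first aim is a simpler proof of their reduction theorem and of its corollary \cite[Theorem~A and Corollary~B]{PRV}.

\begin{maintheorem}\label{A}
If all the almost simple homomorphic images of a finite group $G$ satisfy {\rm (NPQ)}, then so does $G$.
\end{maintheorem}

\begin{maincorollary}\label{B}
Every finite solvable group satisfies {\rm (NPQ)}.
\end{maincorollary}

An arc of $\ngr{V(\Z G)}$ comes from a subgroup of order $pq$, which is either cyclic or Frobenius. In \cite{PRV} the cyclic case is referred to \cite{KK}, and the Frobenius case is treated by a structural analysis of a minimal counterexample. Verbeken \cite{Ver} has since handled the Frobenius case by an orbit count, which shows that (NPQ) and (PQ) are equivalent. Together with \cite{KK}, this is the simplest earlier proof of Theorem~\ref{A} that we know. Besides the Berman--Higman theorem, those two papers draw on a theorem of Cohn and Livingstone \cite{CL}, on the vanishing theorems for partial augmentations of Marciniak--Ritter--Sehgal--Weiss \cite{MRSW} and Hertweck \cite{Her07}, on a formula for coprime powers of a torsion unit, and on a congruence for prime powers.

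We keep the division into two cases, and the strategy in each is that of \cite{Ver} and \cite{KK}, respectively. The simplification lies in two places. First, the whole list of further inputs is replaced by one count of words (Lemma~\ref{count}). Second, instead of locating the classes on which a unit has nonzero partial augmentation, we follow a single integer: the sum of its coefficients at the elements of order divisible by $p$. This integer does not change when a normal $p'$-subgroup is factored out, which cuts the extension step of \cite{KK} down to a few lines. The resulting proof quotes no theorem on group rings and uses no character theory.

\smallskip
The arc $q\to p$ does not record whether the element of order $q$ acts nontrivially. The \emph{Subgroup Isomorphism Problem} asks for more, namely whether a given finite group that embeds in $V(\Z G)$ must embed in $G$. Our second aim is a short proof of the following result, which is \cite[Theorem~D]{PRV} when $G$ is solvable.

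\begin{maintheorem}\label{C}
Let $p$ and $q$ be primes and let $G$ be a finite $p$-solvable group. If a Frobenius group $C_p\rtimes C_{q^k}$ embeds in $V(\Z G)$, then it embeds in $G$.
\end{maintheorem}

The difficulty here is to lift a Frobenius group through a normal $q$-subgroup. In \cite[Lemma~5.1]{PRV} this is done by comparing two enumerations of elements of order $q^k$, with the help of Jordan forms and binomial identities. We replace that computation by one identity in a group ring. Hertweck's solution of the Spectrum Problem for solvable groups \cite{Her08}, which is used in \cite{PRV}, is not needed either.

\section{Preliminary notation and a counting lemma}

From now on $G$ is a finite group and $p,q$ are distinct primes. A subset $X$ of $G$ is \emph{normal} if it is a union of conjugacy classes. For such a subset, for $x=\sum_g x_gg\in\Z G$ and for $m\ge1$, we put
\[
\eps_X(x)=\sum_{g\in X}x_g
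\qquad\text{and}\qquad
X^{1/m}=\{g\in G\mid g^m\in X\}.
\]
The set $X^{1/m}$ is again normal. When $X$ is the class of $g$, we write $\eps_g$ for $\eps_X$. As $gh$ and $hg$ are conjugate, we have $\eps_X(xy)=\eps_X(yx)$, so $\eps_X$ takes the same value on conjugate units. When a normal subgroup $N$ has been fixed, a bar denotes the natural map $\Z G\to\Z(G/N)$. Finally, for $d\geq 1$, we write
\[
\sigma_d(x)=\sum_{\gcd(|g|,\,d)>1}x_g .
\]

The next lemma is the classical necklace proof of the Fermat--Gauss congruences, carried out in $\Z G$. Congruences of this kind in group rings go back to Cliff \cite{Cli}; see \cite[\S7]{Seh} and \cite{BM} for applications to torsion units.

\begin{lemma}\label{count}
Let $X$ be a normal subset of $G$, let $\ell$ be a prime and let $e\ge1$. Then, for all $x\in\Z G$,
\[
\eps_X\bigl(x^{\ell^e}\bigr)\equiv\eps_{X^{1/\ell}}\bigl(x^{\ell^{e-1}}\bigr)\pmod{\ell^e}.
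\]
\end{lemma}

\begin{proof}
After adding multiples of $\ell^e$ to the coefficients, we may assume that $x=g_1+\dots+g_s$, where the $g_i\in G$ need not be distinct. The left-hand side then counts the words $(i_1,\dots,i_{\ell^e})$ whose product $g_{i_1}\cdots g_{i_{\ell^e}}$ lies in $X$. Rotating a word conjugates its product, so the cyclic group of order $\ell^e$ permutes these words. Those lying in orbits of length less than $\ell^e$ are exactly the $\ell$-fold repetitions of the words of length $\ell^{e-1}$ with product in $X^{1/\ell}$, and the right-hand side counts them.
\end{proof}

Part (a) below is the Berman--Higman theorem, with its usual proof. Part (b) is the coprime-power formula quoted in \cite{Ver}, and part (c) is a summed form of (a) and \cite[Theorem~2.7]{MRSW}. The point is that (b) and (c) come out of the count at once.

\begin{lemma}\label{units}
Let $u\ne1$ be a torsion element of $V(\Z G)$. Then:
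\begin{enumerate}[\upshape (a)]
\item $\eps_1(u)=0$;
\item $\eps_X(u^m)=\eps_{X^{1/m}}(u)$ if $X$ is normal and $m\ge 1$ is coprime to $|u|$;
\item $\sigma_{|u|}(u)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Left multiplication by $u$ on $\C G$ is diagonalizable, and its trace $|G|\eps_1(u)$ is a sum of $|G|$ roots of unity. If the integer $\eps_1(u)$ were nonzero, these roots would all be equal. Then $u$ would be a scalar of augmentation $1$, that is, $u=1$.

(b) By induction on $m$, it is enough to treat a prime $m=\ell$. There are arbitrarily large $e$ with $\ell^{e-1}\equiv1\pmod{|u|}$, and for each of them Lemma~\ref{count} says that $\ell^e$ divides $\eps_X(u^\ell)-\eps_{X^{1/\ell}}(u)$.

(c) Let $m$ be the largest divisor of $|G|$ coprime to $|u|$. Then $\{1\}^{1/m}$ is the set of elements of order coprime to $|u|$, and $u^m\neq 1$. So (b) and (a) give $1-\sigma_{|u|}(u)=\eps_1(u^m)=0$.
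\end{proof}

Whether $p$ divides the order of an element of $G$ is unaffected by taking its $q$-th power, or by reducing it modulo a normal $p'$-subgroup $N$. Hence, for all $x\in\Z G$,
\begin{align}
\sigma_p(x^q)&\equiv\sigma_p(x)\pmod q,\label{power}\\
\sigma_p(\bar x)&=\sigma_p(x)\qquad\text{if $p\nmid|N|$},\label{quotient}
\end{align}
where \eqref{power} is Lemma~\ref{count} with $\ell=q$ and $e=1$.

\section{The N-Prime Graph Question: Theorem~\ref{A}}

We take the Frobenius case first. The orbit count is Verbeken's \cite[Proposition~3.1]{Ver}, and it has a forerunner in \cite[Lemma~4.2]{PRV}. We run it over all the classes of elements of order divisible by $p$, so that Hertweck's vanishing theorem is not required.

\begin{proposition}\label{frobenius}
If $V(\Z G)$ has a nonabelian subgroup $C_p\rtimes C_q$, then $q\to p$ is an arc of $\ngr G$.
\end{proposition}

\begin{proof}
Some unit $u$ of order $p$ is conjugate to $u^r$, where $r$ has order $q$ modulo $p$. We may take $r$ positive and coprime to $|G|$. Then $g\mapsto g^r$ permutes the classes of elements of order divisible by $p$, and Lemma~\ref{units}(b) gives
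\[
\eps_{g^r}(u)=\eps_{g^r}(u^r)=\eps_g(u).
\]
Since $\sigma_p(u)=1$ by Lemma~\ref{units}(c), some orbit of this permutation has length $d$ prime to $q$. So there are $g,y\in G$ with $p$ dividing $|g|$ and $g^y=g^{r^d}$. Now $y$ induces an automorphism of order $q$ on the subgroup of order $p$ of $\gen g$, and therefore $\gen y$ contains an element of order $q$ normalizing that subgroup.
\end{proof}

The cyclic case is the theorem of Kimmerle and Konovalov \cite[Theorem~2.1]{KK}. The second paragraph of the proof below takes the place of their Proposition~2.2.

\begin{proposition}\label{cyclic}
Suppose that $V(\Z G)$ has an element of order $pq$ and that $G$ has none. Then some almost simple image of $G$ has the same two properties.
\end{proposition}

\begin{proof}
No image of $G$ has an element of order $pq$. So we may assume that $V(\Z G)$ has an element $u$ of order $pq$, but that $V(\Z(G/N))$ has none for any normal subgroup $N\ne1$. We show that $G$ is then almost simple.

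Suppose that $N\ne1$ is a normal $p'$-subgroup. By \eqref{quotient} and Lemma~\ref{units}(c) we have $\sigma_p(\bar u^q)=\sigma_p(u^q)=1$. Thus $\bar u^q\ne1$, so $\bar u$ has order $p$ and $\sigma_p(u)=\sigma_p(\bar u)=1$. No element of $G$ has order divisible by $pq$, and hence
\[
\sigma_q(u)=\sigma_{pq}(u)-\sigma_p(u)=1-1=0.
\]
But \eqref{power}, with the primes interchanged, gives $\sigma_q(u)\equiv\sigma_q(u^p)=1\pmod p$, a contradiction.

By symmetry, $G$ has no nontrivial normal $q'$-subgroup either. Its socle is therefore a direct product of simple groups of order divisible by $pq$, which must be nonabelian. Two factors would yield an element of order $pq$, so there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A} and Corollary~\ref{B}]
Clearly $\ngr G$ is a subgraph of $\ngr{V(\Z G)}$. The vertices agree, because a unit $u$ of prime order $p$ has $\sigma_p(u)=1$, which forces $p$ to divide $|G|$.

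Suppose that an arc $q\to p$ of $\ngr{V(\Z G)}$ is missing from $\ngr G$. Then $G$ has no element of order $pq$, whereas $V(\Z G)$ has one by Proposition~\ref{frobenius}. Let $H$ be an almost simple image of $G$ as in Proposition~\ref{cyclic}. The arc from the larger of $p,q$ to the smaller lies in $\ngr{V(\Z H)}$. It does not lie in $\ngr H$, since an element of prime order that normalizes a subgroup of smaller prime order centralizes it. Thus $H$ does not satisfy (NPQ), and the theorem is proved. The corollary follows, as a solvable group has no almost simple image.
\end{proof}

\section{Frobenius subgroups of $p$-solvable groups: Theorem~\ref{C}}

In this section $n=q^k>1$ is a divisor of $p-1$. Apart from elementary facts on coprime action \cite[Chapter~5]{Gor}, we quote two results.
\begin{itemize}
\item (Hertweck \cite[Theorem~2.3]{Her07}) If $v\in V(\Z G)$ is a torsion unit and $\eps_b(v)\ne0$, then $|b|$ divides $|v|$.
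\item (Hall--Higman \cite[Theorem~6.3.2]{Gor}) If $G$ is $p$-solvable and $\oh{p'}G=1$, then $\oh pG$ contains its own centralizer in $G$.
\end{itemize}

The first lemma is \cite[Lemma~3.2]{PRV}. We include a proof, along the same lines as the original.

\begin{lemma}\label{line}
An automorphism $b$ of order $n$ of a finite $p$-group $R$ induces an automorphism of order $n$ on some subgroup of order $p$.
\end{lemma}

\begin{proof}
Put $z=b^{n/q}$, and let $R_0$ be minimal among the $b$-invariant subgroups of $R$ not centralized by $z$. By coprimality, $z$ acts nontrivially on $R_0/\Phi(R_0)$. This vector space is a direct sum of $b$-invariant lines, because $n$ divides $p-1$. Now $z$ acts nontrivially on one of the lines, and by minimality that line is the whole space. So $R_0$ is cyclic and, again by coprimality, $z$ does not centralize its subgroup of order $p$.
\end{proof}

Next comes the lifting step, which extends \cite[Lemma~5.1]{PRV} from elementary abelian $q$-groups to arbitrary $p'$-groups. The abelian case uses the standard device, due to Gasch\"utz and D.~G.~Higman, of writing the identity map as a trace in order to make a cohomology group vanish.

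\begin{lemma}\label{lift}
Let $N\le K$ be normal subgroups of a finite group $H$, where $N$ is a $p'$-group and $|K:N|=p$. Suppose that $b\in H$ has order $n$ and induces an automorphism of order $n$ on $K/N$. Then $b$ normalizes a Sylow $p$-subgroup of $K$.
\end{lemma}

\begin{proof}
Assume first that $N$ is abelian. Let $P$ be a Sylow $p$-subgroup of $K$ and put $W=[N,P]=K'$, a normal subgroup of $H$. By coprimality $N=W\times\cent NP$, so the Frattini argument gives $H=W\rtimes\norm HP$. Write $b=tw$ with $t\in\norm HP$ and $w\in W$, and regard $W$ additively as a right $\norm HP$-module. The equation $b^n=1$ means that
\[
t^n=1\qquad\text{and}\qquad w(1+t+\dots+t^{n-1})=0.
\]
Since $t$ acts on $P$ as $b$ does on $K/N$, all the orbits of $\gen t$ on $P\setminus\{1\}$ have length $n$. Let $\theta\in\Z P$ be minus the sum of a set of orbit representatives. Then
\[
\sum_{i=0}^{n-1}t^{-i}\theta t^i=1-\sum_{a\in P}a ,
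\]
and this element acts on $W$ as the identity, because $\cent WP=0$. Consequently, modulo $W(1-t)$,
\[
w=\sum_{i=0}^{n-1}wt^{-i}\theta t^i\equiv\Bigl(\sum_{i=0}^{n-1}wt^{-i}\Bigr)\theta=0 .
\]
Thus $w=y(1-t)$ for some $y\in W$. In multiplicative notation this says that $b=y^{-1}ty$, so $b$ normalizes $P^y$.

In general we use induction on $|N|$. The number of Sylow $p$-subgroups of $K$ divides $|N|$, so the $q$-element $b$ normalizes one of them if $q\nmid|N|$. Otherwise, $b$ normalizes a Sylow $q$-subgroup $Q\ne1$ of $N$. As $K=N\norm KQ$, we may replace $H$, $K$ and $N$ by their intersections with $\norm HQ$. Then $M={\bf Z}(Q)$ is a nontrivial abelian normal subgroup of $H$. By induction, $b$ normalizes a subgroup $L/M$ of order $p$ of $K/M$, and it acts on $L/M$ as it does on $K/N$. The abelian case, applied to $M\le L\le L\gen b$, finishes the proof.
\end{proof}

We can now prove Theorem~\ref{C}, together with the extra information on partial augmentations that is obtained for solvable groups in \cite[Theorem~5.2]{PRV}.

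\begin{theorem}
Let $G$ be $p$-solvable, and let $T=\gen u\rtimes\gen v$ be a Frobenius subgroup of $V(\Z G)$ with $|u|=p$ and $|v|=n=q^k$. Then $G$ has a subgroup $P\rtimes\gen b$ isomorphic to $T$, where $|P|=p$, $|b|=n$ and $\eps_b(v)\ne0$.
\end{theorem}

\begin{proof}
Let $N=\oh{p'}G$. By \eqref{quotient} we have $\sigma_p(\bar u)=\sigma_p(u)=1$, so $\bar u\ne1$. Every nontrivial normal subgroup of $T$ contains $u$, and hence $T$ maps injectively into $V(\Z(G/N))$. In particular, Lemma~\ref{units}(a) gives $\eps_N(v^{n/q})=\eps_1(\bar v^{n/q})=0$. Put $Y=\{g\in G\mid g^{n/q}\in N\}$. Applying Lemma~\ref{count} $k-1$ times, with $\ell=q$ and $e=1$, we obtain
\[
\eps_Y(v)\equiv\eps_N(v^{n/q})=0\pmod q .
\]
Since $v$ has augmentation $1$, there is some $b\notin Y$ with $\eps_b(v)\ne0$. By Hertweck's theorem $b^n=1$, so both $b$ and $\bar b$ have order $n$.

By the Hall--Higman lemma, $\gen{\bar b}$ acts faithfully on $\oh p{G/N}$. Lemma~\ref{line} then gives a subgroup $K/N$ of order $p$ on which $b$ induces an automorphism of order $n$. By Lemma~\ref{lift}, applied in $K\gen b$, the element $b$ normalizes a Sylow $p$-subgroup $P$ of $K$, and it acts on $P$ as it does on $K/N$. Finally $P\gen b\cong T$, because ${\rm Aut}(C_p)$ has just one subgroup of order $n$.
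\end{proof}

\end{document}
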